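\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\angbra}[1]{\left\langle #1\right\rangle}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\relint}{RelInt}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[A direct construction of completions of fans]{A direct construction of completions of $\Gamma$-admissible fans and of normal toric varieties over rank one valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Friedenberg's theorem that a normal toric variety over a rank one valuation ring has a normal equivariant completion after a finite base change, which can be omitted when the value group $\Gamma$ is discrete or divisible. The main step is to complete a $\Gamma$-admissible fan. We attach a convex piecewise linear function to each cone by solving one system of equations, and we assemble the completion from the domains of linearity of these functions. The proof uses neither noetherian reduction nor the existence of completions of rational fans, which it recovers as a special case.
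\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $K$ with a nontrivial real valuation $v$, and write $K^\circ$ for its valuation ring and $\Gamma\subset\R$ for its value group. Fix also dual lattices $M$ and $N$, and set $\T=\Spec K^\circ[M]$. By a theorem of Soto \cite{Soto}, a normal $\T$-toric variety is an invariant open subscheme of a proper $\T$-toric variety. Normalizing the latter may destroy the property of being of finite type \cite[Theorem 5.5]{Friedenberg}, so the existence of a normal completion is a separate problem. It was solved by Friedenberg, and the purpose of this paper is to give a simpler proof of that result.

\begin{thm}[{\cite[Theorem 1.1]{Friedenberg}}]\label{thm:toric}
For every normal $\T$-toric variety $\calX$ there is a finite separable totally ramified extension of valued fields $L/K$ such that $\calX_{L^\circ}$ has a $\T_{L^\circ}$-equivariant open immersion into a normal $\T_{L^\circ}$-toric variety proper over $L^\circ$. When $\Gamma$ is discrete or divisible, this holds with $L=K$.
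\end{thm}

Normal $\T$-toric varieties are described by \emph{$\Gamma$-admissible fans} \cite{KKMS,GublerSoto}. These are the fans in the half-space $N_\R\times\R_{\geq0}$ whose cones are cut out of it by finitely many inequalities $\angbra{u,w}+\gamma t\geq0$ with $u\in M$ and $\gamma\in\Gamma$. Through this description, Theorem \ref{thm:toric} is a quick consequence of a statement in polyhedral geometry.

\begin{thm}[{\cite[Theorem 1.2]{Friedenberg}}]\label{thm:admissible}
Every $\Gamma$-admissible fan is a subfan of a $\Gamma$-admissible fan with support $N_\R\times\R_{\geq0}$.
\end{thm}

The proof in \cite{Friedenberg} has two parts. The first is a combinatorial noetherian reduction, which exhibits the given fan as a slice of a rational fan in a larger space. The second is an appeal to the theorem that rational fans have rational completions, which is itself substantial. Oda \cite{Oda} derived it from Sumihiro's equivariant version \cite{Sumihiro} of Nagata's compactification theorem \cite{Nagata}. Ewald and Ishida \cite{EwaldIshida} gave one proof using Zariski--Riemann spaces and another that carries out a combinatorial sketch of Ewald \cite[III, Theorem 2.8]{Ewald}. Rohrer \cite{Rohrer} simplified the latter, obtaining a recursive construction that rests on a study of the frontier of a fan. Later, Coles and Friedenberg \cite{ColesFriedenberg} constructed locally finite completions of $\Gamma$-rational complexes with prescribed recession cones. We know of no earlier proof of Theorem \ref{thm:admissible} that avoids the rational case.

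We replace both parts by one elementary construction. Let $V$ be a finite-dimensional real vector space and let $\Lambda$ be any $\Q$-linear subspace of $V^*$. A \emph{$\Lambda$-cone} is a subset of $V$ defined by finitely many inequalities $\lambda\geq0$ with $\lambda\in\Lambda$, and a \emph{$\Lambda$-fan} is a fan consisting of $\Lambda$-cones.

\begin{thm}\label{thm:main}
Every $\Lambda$-fan is a subfan of a $\Lambda$-fan with support $V$.
\end{thm}

Theorem \ref{thm:admissible} comes from $\Lambda=M_\Q\times\Q\Gamma$, where $\Q\Gamma$ is the $\Q$-span of $\Gamma$. The choices $\Lambda=M_\Q$ and $\Lambda=V^*$ give the completion theorems for rational and real fans. Unlike \cite{Rohrer}, we make no attempt to keep simplicial fans simplicial. In the present generality that is impossible \cite[Theorem 1.4]{Friedenberg}.

The construction is as follows. For each cone $\sigma_i$ of the fan, choose a convex piecewise linear function $d_i\geq0$ with zero set $\sigma_i$. For each pair of cones, choose a separating linear form $\ell_{ij}=-\ell_{ji}$. After scaling these forms and choosing a large integer $n$, we solve the system
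\begin{equation}\label{eq:system}
nf_i=d_i+\sum_{j\neq i}(f_j-\ell_{ij})^+,\qquad\text{where }h^+:=\max(h,0),
\end{equation}
for convex piecewise linear functions $f_i$. The domains of linearity of $f_i$ form a complete fan $\Delta_i$ which has $\sigma_i$ as a cone. The equations force $\Delta_i$ to be at least as fine as $\Delta_j$ wherever $\ell_{ij}\leq0$. At every point, therefore, one of the fans is the coarsest, and taking its cone at that point yields the completion.

Starting from a projective completion of each affine piece is an idea that goes back to Nagata \cite{Nagata}, and separating hyperplanes are basic tools in both \cite{Rohrer} and \cite{Friedenberg}. We solve \eqref{eq:system} by the least fixed point argument of Knaster and Tarski \cite{Tarski}, in the linear programming form familiar from discounted Bellman equations \cite[Chapter 6]{Puterman}. To our knowledge, what is new is the system \eqref{eq:system} and its use in patching fans.

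Section \ref{sec:prelim} collects the facts about convexity that we need. Section \ref{sec:fans} proves Theorems \ref{thm:admissible} and \ref{thm:main}. Section \ref{sec:toric} deduces Theorem \ref{thm:toric}, in the same way as \cite{Friedenberg}. We close the introduction with a small instance of the construction, on which nothing later depends.

\begin{example}
Use coordinates $(a,b)$ on $\R^2$. Let $\sigma_1=\{0\leq b\leq a\}$ and $d_1=(-b)^++(b-a)^+$, and let $\sigma_2$ and $d_2$ be their mirror images under $a\mapsto-a$. For these two cones, with $\ell_{12}=2a$ and $n=4$, the system \eqref{eq:system} is solved by
\[
f_1=\max\left(\frac{d_1}{4},\ \frac{4d_1+d_2-8a}{16},\ \frac{4d_1+d_2-6a}{15}\right)
\]
and its mirror image $f_2$. Both $\Delta_1$ and $\Delta_2$ have the eight rays through $(\pm1,0)$, $(\pm1,1)$, $(\pm5,21)$ and $(\pm5,-24)$. The fan $\Delta_1$ has a ninth ray through $(-1,-1)$, and $\Delta_2$ has one through $(1,-1)$. We use the cone of $\Delta_1$ at points with $a\geq0$ and the cone of $\Delta_2$ at points with $a\leq0$. The result is the complete fan on the eight common rays.
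\end{example}

\section{Preliminaries}\label{sec:prelim}

We keep $V$ and $\Lambda$ as above, and refer to \cite{Ziegler} and \cite[Section 1.2]{CLS} for basic polyhedral geometry. All cones are polyhedral. A \emph{generalized fan} is a finite nonempty set of cones, closed under taking faces, any two of which meet in a common face. It is a \emph{fan} if its cones are pointed. For this it is enough that one cone be pointed, since $\{0\}$ is then a face of every cone. A generalized fan $\Delta$ is \emph{complete} if its cones cover $V$. In that case we write $\Delta(x)$ for the unique cone of $\Delta$ having $x$ in its relative interior. It is a face of every cone of $\Delta$ that contains $x$.

A \emph{$\Lambda$-function} is a function $f=\max(\lambda_1,\ldots,\lambda_r)$ on $V$ with all $\lambda_k\in\Lambda$. Such functions are convex and positively homogeneous, and they are closed under sums and finite maxima. The $\Lambda$-cones
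\[
\Delta_f(x):=\{y\in V\mid \lambda_k(y)=f(y)\text{ for all $k$ such that }\lambda_k(x)=f(x)\}
\]
form a complete generalized fan $\Delta_f$, namely the normal fan of the convex hull of the $\lambda_k$. We have $x\in\relint\Delta_f(x)$, and $f$ is linear on $\Delta_f(x)$.

Let $C$ be a cone and let $x\in\relint C$. We will use the following standard facts.
\begin{enumerate}
\item[(C1)] A convex function on $C$ that attains its maximum at $x$ is constant.
\item[(C2)] If $C$ lies in a cone $\sigma$, then any face of $\sigma$ containing $x$ contains $C$.
\item[(C3)] If a $\Lambda$-function $f$ is linear on $C$, then $C\subset\Delta_f(x)$.
\item[(C4)] If a sum of $\Lambda$-functions is linear on $C$, then so is each summand.
\end{enumerate}
Indeed, (C1) holds because any segment in $C$ ending at $x$ can be prolonged past $x$. Applying it to a linear form defining the face gives (C2), and applying it to $\lambda_k-f$ gives (C3). In (C4), each summand is both convex and concave on $C$.

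The next two lemmas are also standard in nature. The first is a form of Hoffman's error bound \cite{Hoffman}. For $\Gamma$-admissible cones, the second appears with a different proof as \cite[Lemma 2.7]{Friedenberg}.

\begin{lemma}\label{lemma:bound}
Let $g$ and $h$ be $\Lambda$-functions and let $\sigma$ be a cone on which $h\geq0$. If $g$ vanishes at every zero of $h$ in $\sigma$, then $g\leq nh$ on $\sigma$ for all large integers $n$.
\end{lemma}
\begin{proof}
After cutting $\sigma$ into finitely many cones, we may assume that $h$ is linear on $\sigma$. Then $g-nh$ is convex and positively homogeneous on $\sigma$, so it suffices to check the inequality on a finite set of generators. At each generator, either $h>0$ or $g=h=0$.
\end{proof}

\begin{lemma}\label{lemma:separation}
If two $\Lambda$-cones $\sigma$ and $\tau$ meet in a common face $\rho$, then some $\ell\in\Lambda$ is zero on $\rho$, positive on $\sigma\smallsetminus\rho$, and negative on $\tau\smallsetminus\rho$.
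\end{lemma}
\begin{proof}
The usual separation lemma for real cones \cite[Lemma 1.2.13]{CLS} says that such forms exist in $V^*$. They make up an open subset of $\rho^\perp$, because the strict inequalities need only be checked on finitely many generators. The span of $\rho$ is the common kernel of those defining forms of $\sigma$ and $\tau$ that vanish identically on $\rho$. Hence $\Lambda\cap\rho^\perp$ spans $\rho^\perp$ over $\R$, and, being a $\Q$-subspace, it is dense in $\rho^\perp$.
\end{proof}

\section{Construction of completions of fans}\label{sec:fans}

We first explain how Theorem \ref{thm:main} gives Theorem \ref{thm:admissible}.

\begin{proof}[Proof of Theorem \ref{thm:admissible} from Theorem \ref{thm:main}]
Take $V=N_\R\times\R$ and $\Lambda=M_\Q\times\Q\Gamma$. Since $\Gamma\neq0$, the half-space $H=N_\R\times\R_{\geq0}$ is a $\Lambda$-cone. Clearing denominators shows that the $\Gamma$-admissible fans are exactly the $\Lambda$-fans supported in $H$. Given such a fan $\Sigma$, let $\Delta$ be a complete $\Lambda$-fan containing it. The cones $\sigma\cap H$ and $\sigma\cap\partial H$, for $\sigma\in\Delta$, form a $\Lambda$-fan which has support $H$ and contains $\Sigma$.
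\end{proof}

For the rest of the section, let $\Sigma=\{\sigma_1,\ldots,\sigma_m\}$ be a $\Lambda$-fan. We will obtain its completion from the following family of fans.

\begin{prop}\label{prop:family}
There are complete $\Lambda$-fans $\Delta_1,\ldots,\Delta_m$ with $\sigma_i\in\Delta_i$ such that, for all $i,j$ and all $x\in V$,
\begin{enumerate}
\item[(a)] one of the cones $\Delta_i(x)$ and $\Delta_j(x)$ contains the other, and
\item[(b)] if $x\in\sigma_j$, then $\Delta_i(x)\subset\Delta_j(x)$.
\end{enumerate}
\end{prop}

Condition (a) allows the fans to be patched without any subdivision.

\begin{lemma}\label{lemma:patch}
Let $\Delta_1,\ldots,\Delta_m$ be complete fans satisfying \textup{(a)}, and let $C(x)$ be the largest of the cones $\Delta_1(x),\ldots,\Delta_m(x)$. Then $\{C(x)\mid x\in V\}$ is a complete fan.
\end{lemma}
\begin{proof}
We claim that $C(y)\subset C(x)$ whenever $y\in C(x)$. Write $C(x)=\Delta_i(x)$ and $C(y)=\Delta_j(y)$.

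Suppose first that $y\in\relint C(x)$. Then $C(x)=\Delta_i(y)\subset\Delta_j(y)$, so $\Delta_j(x)$ is a face of $\Delta_j(y)$. By (C2) this face contains $C(x)$, and in particular $y$. Thus $C(y)=\Delta_j(y)\subset\Delta_j(x)\subset C(x)$. For general $y\in C(x)$, choose $z\in\relint C(x)$ so close to $y$ that every cone of $\Delta_j$ containing $z$ contains $y$. By the first case,
\[
C(y)=\Delta_j(y)\subset\Delta_j(z)\subset C(z)\subset C(x).
\]

By the claim and (C2), $C(y)$ lies in the face $\Delta_i(y)$ of $C(x)$, so it equals that face. The faces of $C(x)$ are therefore exactly the cones $C(y)$ with $y\in C(x)$. Finally, let $y$ be a relative interior point of $C(x)\cap C(x')$. Then $C(y)$ is a face of both cones, and by (C2) it is their whole intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:family}]
Each cone of the complete fan in Lemma \ref{lemma:patch} belongs to some $\Delta_i$, so it is a $\Lambda$-cone. For $x\in\relint\sigma_j$, condition (b) gives $C(x)=\Delta_j(x)=\sigma_j$. Hence this fan contains $\Sigma$.
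\end{proof}

It remains to construct the $\Delta_i$. We begin by fixing the data in \eqref{eq:system}. For each $i$, let $d_i\geq0$ be a $\Lambda$-function with zero set $\sigma_i$, for example the sum of $(-\lambda)^+$ over the inequalities $\lambda\geq0$ defining $\sigma_i$. For $i<j$, apply Lemma \ref{lemma:separation} to $\sigma_i$ and $\sigma_j$, let $\ell_{ij}\in\Lambda$ be a large positive integer multiple of the resulting form, and put $\ell_{ji}=-\ell_{ij}$. By Lemma \ref{lemma:bound} we can arrange that
\begin{equation}\label{eq:forms}
\ell_{ij}\geq d_j\quad\text{on }\sigma_i\qquad\text{for all }i\neq j.
\end{equation}
Then $(d_j-\ell_{ij})^+$ vanishes on $\sigma_i$. So Lemma \ref{lemma:bound} also gives a positive integer $n$ with
\begin{equation}\label{eq:super}
nd_i\geq d_i+\sum_{j\neq i}(d_j-\ell_{ij})^+\quad\text{on }V\qquad\text{for all }i.
\end{equation}
The next lemma lowers the $d_i$ until these inequalities become the equations \eqref{eq:system}.

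\begin{lemma}\label{lemma:solve}
There are $\Lambda$-functions $f_1,\ldots,f_m$ satisfying \eqref{eq:system} and $d_i/n\leq f_i\leq d_i$.
\end{lemma}
\begin{proof}
For $x\in V$, define a map $\Phi_x\colon\R^m\to\R^m$ and a set $Z_x\subset\R^m$ by
\[
\Phi_x(z)_i=\frac1n\Bigl(d_i(x)+\sum_{j\neq i}\bigl(z_j-\ell_{ij}(x)\bigr)^+\Bigr),\qquad Z_x=\{z\mid z\geq\Phi_x(z)\}.
\]
Here $\R^m$ is ordered coordinatewise, and $\Phi_x$ preserves this order. Put
\[
f_i(x):=\inf\{z_i\mid z\in Z_x\}.
\]
By \eqref{eq:super}, $Z_x$ contains $(d_1(x),\ldots,d_m(x))$, and every $z\in Z_x$ has $z_i\geq d_i(x)/n$. This gives the stated bounds.

Let $p=(f_1(x),\ldots,f_m(x))$. Every $z\in Z_x$ satisfies $p\leq z$, and hence $\Phi_x(p)\leq\Phi_x(z)\leq z$. Taking infima gives $\Phi_x(p)\leq p$. Applying $\Phi_x$ to this inequality shows that $\Phi_x(p)\in Z_x$, so $p\leq\Phi_x(p)$. Thus $p=\Phi_x(p)$, which is \eqref{eq:system}.

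To see that $f_i$ is a $\Lambda$-function, note that the condition $z\in Z_x$ is a finite system of inequalities $\sum_jq_jz_j\geq\lambda(x)$, with $q_j\in\Q$ and $\lambda\in\Lambda$ independent of $x$. Remove the variables other than $z_i$ by Fourier--Motzkin elimination \cite[Section 1.2]{Ziegler}. Because the $q_j$ are rational, this takes only rational combinations of the inequalities. The projection of $Z_x$ to the $i$th coordinate is therefore given by a finite system $qz_i\geq\lambda(x)$ of the same kind. This projection is nonempty and bounded below, so $f_i$ is the maximum of the forms $\lambda/q\in\Lambda$ over the inequalities with $q>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Take the $f_i$ from Lemma \ref{lemma:solve} and let $\Delta_i:=\Delta_{f_i}$. The function $f_i$ is nonnegative with zero set $\sigma_i$. If $x\in\relint\sigma_i$, then $\sigma_i\subset\Delta_i(x)$ by (C3). The reverse inclusion follows from (C1) applied to $-f_i$, which is linear on $\Delta_i(x)$. So $\sigma_i\in\Delta_i$, and since $\sigma_i$ is pointed, $\Delta_i$ is a complete $\Lambda$-fan.

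We now show that, for $i\neq j$ and any $x\in V$,
\begin{equation}\label{eq:compare}
\ell_{ij}(x)\leq0\quad\Longrightarrow\quad\Delta_i(x)\subset\Delta_j(x).
\end{equation}
Put $h=f_j-\ell_{ij}$, so that $h(x)\geq0$. Since $f_i$ is linear on $\Delta_i(x)$, so is $h^+$, by \eqref{eq:system} and (C4). On this cone $h-h^+$ is therefore convex, and it is nonpositive and vanishes at $x$. By (C1) it vanishes on the whole cone. Hence $f_j=h^++\ell_{ij}$ is linear on $\Delta_i(x)$, and (C3) gives \eqref{eq:compare}.

Part (a) follows from \eqref{eq:compare} because $\ell_{ji}=-\ell_{ij}$. Part (b) follows because \eqref{eq:forms} gives $\ell_{ij}=-\ell_{ji}\leq-d_i\leq0$ on $\sigma_j$.
\end{proof}

\begin{remark}
The archimedean property of $\R$ enters through Lemmas \ref{lemma:bound} and \ref{lemma:separation}. Some use of it is necessary, as the analogue of Theorem \ref{thm:admissible} fails over non-archimedean ordered fields \cite[Theorem 4.4]{Friedenberg}.
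\end{remark}

\section{Application to $\T$-toric varieties}\label{sec:toric}

The passage from fans to toric varieties follows \cite[Section 5.2]{Friedenberg}, including the choice of polynomials in Lemma \ref{lemma:extension}. We include it so that the proof of Theorem \ref{thm:toric} is complete.

\subsection{Toric varieties and their fans}

A \emph{$\T$-toric scheme} is an integral, separated, flat $K^\circ$-scheme whose generic fiber contains $\T_K$ as an open subset, such that translation on $\T_K$ extends to an action of $\T$. It is a \emph{$\T$-toric variety} when it has finite type over $K^\circ$. A $\Gamma$-admissible fan $\Sigma$ defines a normal $\T$-toric scheme $\calY(\Sigma,K^\circ)$, glued from the spectra of the rings
\[
\Bigl\{\sum a_u\chi^u\in K[M]\Bigm|\angbra{u,w}+tv(a_u)\geq0\text{ whenever }a_u\neq0\text{ and }(w,t)\in\sigma\Bigr\}
\]
for $\sigma\in\Sigma$. An inclusion of fans gives an equivariant open immersion \cite[Section 7]{Gubler}.

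Call $w\in N_\R$ a \emph{vertex} of $\Sigma$ if $(w,1)$ spans a ray of $\Sigma$. A vertex is the unique solution of a system of equations $\angbra{u,w}+\gamma=0$ with $u\in M$ and $\gamma\in\Gamma$, so it lies in $N_{\Q\Gamma}=N\otimes\Q\Gamma$. We use the following published results.
\begin{enumerate}
\item[(T1)] The scheme $\calY(\Sigma,K^\circ)$ has finite type if and only if $\Gamma$ is discrete or all vertices of $\Sigma$ lie in $N_\Gamma$ \cite[Propositions 6.7 and 6.9]{Gubler}.
\item[(T2)] Every normal $\T$-toric variety is isomorphic to some $\calY(\Sigma,K^\circ)$. This is \cite[IV, Section 3]{KKMS} for discrete $\Gamma$ and \cite[Theorem 3]{GublerSoto} otherwise.
\item[(T3)] If $\calY(\Sigma,K^\circ)$ has finite type and $\Sigma$ has support $N_\R\times\R_{\geq0}$, then $\calY(\Sigma,K^\circ)$ is proper over $K^\circ$ \cite[Proposition 11.8]{Gubler}.
\item[(T4)] If all vertices of $\Sigma$ lie in $N_\Gamma$ and $L/K$ is an extension of real-valued fields, then $\calY(\Sigma,K^\circ)_{L^\circ}\cong\calY(\Sigma,L^\circ)$ equivariantly \cite[Propositions 7.11 and 7.12]{Gubler}.
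\end{enumerate}

\subsection{Normal completions}

\begin{lemma}\label{lemma:extension}
Every finite subset of $\Q\Gamma$ lies in the value group of a finite separable totally ramified extension of $K$.
\end{lemma}
\begin{proof}
Let $\alpha\in\Q\Gamma$ have order $e>1$ modulo $\Gamma$. Choose $a,b\in K^\times$ with $v(a)=e\alpha$ and $v(b)>(e-1)\alpha$, and let $L=K(c)$ for a root $c$ of $X^e-bX-a$. Under any extension of $v$ to $L$, comparing the values of the three terms shows that $v(c)=\alpha$. So every extension has ramification index at least $e\geq[L:K]$. By the fundamental inequality \cite[VI, \S8.3]{Bourbaki}, the products of ramification index and residue degree, summed over all extensions of $v$, add up to at most $[L:K]$. Hence $v$ has a unique extension, with ramification index $e=[L:K]$ and residue degree $1$. The polynomial is thus irreducible, and it is separable because its derivative is nonzero. Repeating this step for each element of the given set that is not yet a value produces the required extension.
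\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
By (T2) we may write $\calX=\calY(\Sigma,K^\circ)$. Theorem \ref{thm:admissible} provides a $\Gamma$-admissible fan $\overline\Sigma\supset\Sigma$ with support $N_\R\times\R_{\geq0}$. If $\Gamma$ is discrete or divisible, then $\calY(\overline\Sigma,K^\circ)$ has finite type by (T1) and is proper by (T3), so it is the desired completion.

Otherwise, the vertices of $\Sigma$ lie in $N_\Gamma$ by (T1). Apply Lemma \ref{lemma:extension} to the coordinates of the vertices of $\overline\Sigma$ in a basis of $N$, and call the resulting field $L$. By (T1) and (T3) over $L$, the scheme $\calY(\overline\Sigma,L^\circ)$ is a normal $\T_{L^\circ}$-toric variety, proper over $L^\circ$. By (T4) we have an equivariant open immersion
\[
\calX_{L^\circ}\cong\calY(\Sigma,L^\circ)\into\calY(\overline\Sigma,L^\circ).\qedhere
\]
\end{proof}

\end{document}
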